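\documentclass[amsmath,amssymb,aps,twocolumn,prl,10pt]{revtex4}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\e}[1]{\text{e}^{#1}}
\newcommand{\ii}{\text{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqnref}[1]{Eqn.~(\ref{#1})}

\begin{document}

\title{Exact line of Dirac monopoles of unlimited charge\\
in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a dark state of six atomic levels whose gauge field is exactly
that of a uniform line of magnetic monopoles. The line can hold any number of
monopoles using Laguerre-Gauss modes of unit winding, with which the existing
approximate scheme holds at most four. We then prove that, in the Thomas-Fermi
limit, vortices first leave the line when a spherical condensate encloses two
monopoles, rather than the six estimated earlier. A further pair leaves at
every even number.
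\end{abstract}

\maketitle

A magnetic monopole forces a charged matter wave to carry a line of phase
singularities~\cite{Dirac31}. No elementary monopole has been found, but
neutral atoms in a position-dependent internal state feel an effective gauge
field~\cite{Dalibard11}, and in this way a single Dirac monopole has been
observed in a Bose-Einstein condensate (BEC)~\cite{Ray14}. A continuous line
of monopoles goes further, because the enclosed charge becomes a parameter
that can drive transitions.

Conduit~\cite{Conduit12} proposed to create such a line with Laguerre-Gauss
beams and a magnetic field gradient. The resulting field has an axial error of
up to about ten percent. From simulations and an energy estimate he concluded
that vortices leave the line when the cloud holds about six monopoles. Later
proposals treat condensates on a shell around a point
monopole~\cite{Ho15,Zhou18,Sorba26}, or several separate
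defects~\cite{Annala23}. A large radial flux can be imprinted on the hopping
phases of a lattice wrapped around one cylinder~\cite{Lacki16,Budich17}, and
two flux quanta have been passed through a torus with a synthetic
dimension~\cite{Chien26}. Optical flux lattices give unlimited flux in a
plane, but with a modulated field~\cite{Cooper11,Cooper13}, and their
dark-state versions contain points where the gap closes or narrow tubes of
reversed flux~\cite{Nascimbene24,Sommer25,Burba26}. Constant Berry curvature
is attainable with three or more levels, by an iteratively computed change of
coordinates~\cite{Varjas22}. To our knowledge no scheme gives the field of a
uniform line of monopoles throughout a three-dimensional gas.

Here we give one in closed form. The field is exact at every point off the
axis, there is no light shift, and the charge grows with the length of the
line without any increase in the winding of the beams. The price is six
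internal levels in place of three, and beams with shaped profiles. We then
determine the ground state energy and vortex content of the BEC for every
number of monopoles, to leading order in the Thomas-Fermi limit, by proving
matching upper and lower bounds.

We begin with the obstacle that any such scheme must overcome. Use cylindrical
coordinates $(\rho,\phi,z)$, and suppose that the atom-light coupling is
axially symmetric,
$\hat U(\phi)=\e{\ii\phi\Lambda}\hat U(0)\e{-\ii\phi\Lambda}$, for a constant
diagonal matrix $\Lambda$ of integers. This holds whenever the levels form an
open chain and each link has a definite winding. A nondegenerate dressed state
can then be written $|\chi\rangle=\e{\ii\phi\Lambda}|\chi_0(\rho,z)\rangle$,
and $\vec A=\ii\hbar\langle\chi|\nabla\chi\rangle$ has
$A_\phi=-\hbar\langle\Lambda\rangle/\rho$. Hence
$B_\rho=\hbar\,\partial_z\langle\Lambda\rangle/\rho$, and the number of flux
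quanta $h$ that cross a coaxial cylinder of any length obeys
\begin{align}
 |N|=\bigl|\langle\Lambda\rangle_{\text{top}}
 -\langle\Lambda\rangle_{\text{bottom}}\bigr|
 \le\Lambda_{\max}-\Lambda_{\min}\,.
 \label{eqn:Ceiling}
\end{align}
For spin $F$ in a quadrupole field~\cite{Ho15} the limit is $2F$. For beams of
winding $\pm\ell$, the dressed state of Ref.~\cite{Conduit12} has windings $0$
and $\pm2\ell$, so $|N|\le4\ell$. The value $N\approx80$ quoted there for
$\ell=1$ rests on an expansion in the ratio of detuning to Rabi frequency,
which is used where that ratio reaches about $11$. With $\ell=1$ that scheme
cannot reach six monopoles.

To escape the bound we close the chain into a ring with a net winding, so that
no $\Lambda$ exists. An atom moving along $z$ is handed around the ring, and
each level is emptied before it is refilled with a higher winding. We take six
ground levels in the cyclic order $a_0,b_0,a_1,b_1,a_2,b_2$, with indices read
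modulo three. Each neighboring pair is joined through its own excited level by
two co-propagating beams, which are on two-photon resonance and have a large
blue detuning $\Delta$. The links from $a_j$ to $b_j$ use Laguerre-Gauss beams
along $z$ with windings $\pm1$. These share an envelope $\kappa(\rho,z)$ that
vanishes only on the axis. The links from $b_j$ to $a_{j+1}$ use sheets of
light that travel along $x$ and are patterned along $z$ on a scale $d$.
Writing $u=z/d$ and $c_j=c(u-j)$, elimination of the excited levels gives
\begin{align}
 \hat U&=\frac{\hbar}{4\Delta}\Bigl[\,\sum_{j=0}^{2}|P_j\rangle\langle P_j|
 +\sum_{j\in\mathbb Z}|S_j\rangle\langle S_j|\Bigr]\,,\label{eqn:U}\\
 \langle P_j|&=\kappa\bigl(\e{\ii\phi}\langle a_j|
 -\e{-\ii\phi}\langle b_j|\bigr)\,,\nonumber\\
 \langle S_j|&=\Omega\,c_{j+1/2}\bigl(c_{j+1}\langle b_j|
 -c_j\langle a_{j+1}|\bigr)\,.\nonumber
\end{align}
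Here $\Omega$ is a constant, and the profile $c\ge0$ is defined by
\begin{align}
 c(u)^2=\begin{cases}
 \frac78-2u^2 & |u|\le\frac14\,,\\
 1-|u| & \frac14\le|u|\le\frac34\,,\\
 (\frac54-|u|)^2 & \frac34\le|u|\le\frac54\,,\\
 0 & |u|\ge\frac54\,.
 \end{cases}
\end{align}
The sheets $S_j$ and $S_{j+3}$ do not overlap, and are parts of one pair of
beams with period $3d$. Dark states of vortex beams and of displaced beams
were used to make gauge fields in Refs.~\cite{Juzeliunas05,Juzeliunas06}, and
cyclic couplings in Refs.~\cite{Cooper13,Chien26}. The new element is a
handover that keeps the field exactly uniform.

Off the axis, the unique ground state of $\hat U$ is the dark state
\begin{align}
 |\chi\rangle=\sum_{j\in\mathbb Z}\frac{c_j}{\sqrt2}
 \Bigl(\e{\ii(2j-1)\phi}|a_j\rangle+\e{\ii(2j+1)\phi}|b_j\rangle\Bigr)\,.
 \label{eqn:Dark}
\end{align}
To verify this, note first that $c_j$ and $c_{j+3}$ are never both nonzero, so
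each level appears at most once. Clearly $\langle P_j|\chi\rangle=0$. The
sheet $S_j$ is on only for $-\frac34<u-j<\frac74$, where $c_{j-3}$, $c_{j-2}$,
$c_{j+3}$ and $c_{j+4}$ all vanish. The amplitudes on $b_j$ and $a_{j+1}$ are
there $c_j$ and $c_{j+1}$ times a common factor, so
$\langle S_j|\chi\rangle=0$. Since $\hat U\ge0$, this is a ground state with
zero energy. For uniqueness it suffices, by relabeling, to take
$|u|\le\frac12$. Then $c_0\ge1/\sqrt2$ and $c_{\pm1/2}\ge\frac14$, so the five
conditions imposed by $P_0$, $S_0$, $S_{-1}$, $P_1$ and $P_{-1}$ fix all the
amplitudes of a dark state in terms of the one on $a_0$. The gap therefore
closes only on the axis.

The gauge field follows from two sum rules, of the kind familiar from spline
interpolation~\cite{Schoenberg46},
\begin{align}
 \sum_jc_j^2=1\,,\qquad\sum_jj\,c_j^2=u\,.
\end{align}
They need checking over one period only. For $|u|\le\frac14$ the nonzero
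weights are $c_0^2=\frac78-2u^2$ and $c_{\pm1}^2=(\frac14\pm u)^2$. For
$\frac14\le u\le\frac34$ they are $c_0^2=1-u$ and $c_1^2=u$. Both sets obey
the rules. Thus $|\chi\rangle$ is normalized, its mean winding is
$\gamma=2z/d$, and $\langle\chi|\nabla\chi\rangle=\ii\gamma\nabla\phi$. This
gives
\begin{align}
 \vec A=-\frac{2\hbar z}{d\rho}\,\hat{\boldsymbol\phi}\,,\qquad
 \vec B=\frac{2\hbar}{d\rho}\,\hat{\boldsymbol\rho}\,,
 \label{eqn:Field}
\end{align}
for all $\rho>0$ and all $z$. This is the field of a line with $2/d$ monopoles
per unit length. It does not depend on $\kappa$, so the waist, intensity and
Gouy phase of the Laguerre-Gauss beams all drop out. The geometric scalar
potential is $\hbar^2W/2m$, where $m$ is the atomic mass and
\begin{align}
 W=\langle\nabla\chi|\nabla\chi\rangle-|\langle\chi|\nabla\chi\rangle|^2
 =\frac{\nu(z)^2}{\rho^2}+g(z)\,.
\end{align}
Here $\nu^2$ is the variance of the winding, and
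$g=\sum_j(\partial_zc_j)^2\le7/(3d^2)$. If $v$ is the distance from $u$ to the
nearest integer, then $\nu^2=\frac32+4v^2$ for $v\le\frac14$ and
$\nu^2=1+4v(1-v)$ otherwise.

We next consider the practical limits. Near the axis the gap has the form
$V_0\rho^2/w_0^2$, with $w_0$ the waist. It exceeds $\hbar^2/m\rho^2$ outside
a core of radius $(\hbar^2w_0^2/mV_0)^{1/4}$, which is about
$0.8\,\mu\text{m}$ for the mass of rubidium, $w_0=20\,\mu\text{m}$ and
$V_0=h\times100\,\text{kHz}$. \eqnref{eqn:U} also neglects the diffraction of
the sheets. Features of size $d/4$ survive over a distance of order $kd^2/16$,
or $200\,\mu\text{m}$ for $d=20\,\mu\text{m}$ and a wavelength
$2\pi/k=780\,\text{nm}$. This restricts the width of the cloud but not its
length, which gains one monopole every $10\,\mu\text{m}$. Small errors of
period $3d$ that keep the gap open on a cylinder leave its flux per period at
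exactly six quanta, since this is a Chern number. We have not worked out a
level assignment or photon scattering rates for a particular species.

The shaped profiles cannot be replaced by finitely many Fourier harmonics, a
question raised for lattice bands in Ref.~\cite{Varjas22}. Suppose that on
some cylinder $\hat U$ is a Laurent polynomial in $X=\e{\ii\phi}$ and
$Y=\e{\ii qz}$, with a simple eigenvalue $\lambda$ and projector $\Pi$. The
entries of $\Pi$ lie in the algebraic field $\mathbb C(X,Y,\lambda)$, which
has finite degree $p$ over $\mathbb C(X,Y)$ and is closed under
differentiation. So do $A_\phi$ and $A_z$, in the local gauge
$|\chi\rangle=\Pi|a\rangle/\langle a|\Pi|a\rangle^{1/2}$ with $|a\rangle$ a
bare level. The trace down to $\mathbb C(X,Y)$ commutes with derivatives, so a
constant $B_\rho$ would obey $pB_\rho=\partial_\phi R_1+\partial_zR_2$ with
$R_{1,2}$ rational. Choose $|X|$ and $|Y|$ so that one monomial dominates the
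common denominator. Averaging over this torus, which is free of poles, gives
$B_\rho=0$.

We now place a BEC in this field. The trap is spherical with frequency
$\omega$, the chemical potential is $\mu$, and the contact repulsion is the
same for all levels. We measure lengths in units of the Thomas-Fermi radius
$R=(2\mu/m\omega^2)^{1/2}$, and density in units of the central Thomas-Fermi
density. The cloud encloses $N=4R/d$ monopoles, so $\gamma=Nz/2$. The
Gross-Pitaevskii energy of the spinor $\psi|\chi\rangle$ is
\begin{align}
 E=\int\frac{|D\psi|^2+W|\psi|^2}{2}
 +\frac{|\psi|^4-2(1-r^2)|\psi|^2}{4\eps^2}\,,
 \label{eqn:GP}
\end{align}
where $D=\nabla+\ii\gamma\nabla\phi$, $r^2=\rho^2+z^2$ and
$\eps=\hbar\omega/2\mu$.

The restriction to $|\chi\rangle$ becomes exact at strong coupling, even
though the gap closes on the axis. Indeed, multiply $\hat U$ by a factor that
tends to infinity. The minimum of the six-component energy stays below the
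minimum of \eqnref{eqn:GP}, because dark states cost no coupling energy. The
minimizers are thus bounded in $H^1$ and confined by the trap, so a
subsequence converges in $L^2$. Its limit is annihilated by $\hat U$ almost
everywhere, and by lower semicontinuity it minimizes \eqnref{eqn:GP}. We take
this limit first, and then the Thomas-Fermi limit $\eps\to0$ at fixed $N>0$.
From here on we need only that $\nu^2$ is even, bounded and Lipschitz, and
that $g\ge0$ is bounded. The idealized model of Ref.~\cite{Conduit12}, with
$\nu=\ell$ and $g=0$, is therefore included.

Let $f>0$ be the radial ground state for $\gamma=W=0$, with energy $E_0$. It
solves $\eps^2\nabla^2f=(f^2+r^2-1)f$, and $f^2\to\max(1-r^2,0)$ uniformly as
$\eps\to0$ (Theorem~1 of Ref.~\cite{Gallo11}). The maximum principle gives
$f\le\min(1,\e{2-r})$. Putting $\psi=fw$ and integrating by parts yields the
Lassoued-Mironescu splitting~\cite{Lassoued99}
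\begin{align}
 E-E_0=\int\frac{f^2}{2}\bigl(|Dw|^2+W|w|^2\bigr)
 +\frac{f^4}{4\eps^2}\bigl(1-|w|^2\bigr)^2.
 \label{eqn:Split}
\end{align}
A minimizer $\psi$ exists because the trap is confining, and $|\psi|\le1$
because truncating $|\psi|$ lowers the energy. In units of $\eps$, its
Euler-Lagrange equation has bounded coefficients for $\rho\ge\eps$ and
$r\le2$. Interior elliptic estimates then give $|\nabla\psi|\le C/\eps$ for
$\rho\ge2\eps$ and $r\le1$. Throughout, $C$ denotes constants independent of
$\eps$.

We can now describe the ground state. Write $L=\ln(1/\eps)$ and
$\tau(\gamma)=(\gamma-\lfloor\gamma\rfloor)^2+\lfloor\gamma\rfloor$. We will
prove two statements.

(i) The ground state energy satisfies
\begin{align}
 \lim_{\eps\to0}\frac{E-E_0}{\pi L}
 =2\int_0^1(1-z^2)\bigl[\nu^2+\tau(Nz/2)\bigr]\text{d}z\,.
 \label{eqn:Energy}
\end{align}

(ii) Any sequence of ground states with $\eps\to0$ has a subsequence with the
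following property. For almost every $r<1$, any $0<\alpha<\beta<1$, and all
sufficiently small $\eps$, the zeros of $\psi$ on the sphere of radius $r$ lie
in disjoint discs of total radius at most $\eps^\alpha$. Two of these discs
contain the polar caps of radius $\eps^\beta$. Of the others, exactly
\begin{align}
 2\lfloor Nr/2\rfloor
 \label{eqn:Count}
\end{align}
have phase winding $+1$ about the outward normal, and the rest have winding
zero. Each polar disc has winding $-\lfloor Nr/2\rfloor$.

In other words, for $N<2$ all the flux leaves along the axis. For $N>2$,
singly quantized vortices detach at the heights $z=\pm z_j$, where
$z_j=2j/N<1$ and $j=1,2,\ldots$ There is a transition at each of
$N=2,4,6,\ldots$, whatever the value of $\nu$. Since
$\tau(\gamma)=\gamma^2-2\sum_{1\le j\le\gamma}(\gamma-j)$, the part of
\eqnref{eqn:Energy} that does not involve $\nu$ is
\begin{align}
 \frac{N^2}{15}-\frac N6\sum_{1\le j<N/2}
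 \Bigl(1-\frac{2j}{N}\Bigr)^3\Bigl(3+\frac{2j}{N}\Bigr)\,.
\end{align}
The first term is the cost of keeping all the flux on the axis, and each
transition adds a cubic onset.

The mechanism is simple. A line carrying $\gamma$ quanta of circulation has a
tension proportional to $\gamma^2$. Releasing one vortex to run alongside it
changes this to $(\gamma-1)^2+1$, which is smaller once $\gamma>1$. The
estimate $N=6$ of Ref.~\cite{Conduit12} compares only two configurations, with
all the flux leaving either axially or radially, and so misses this route. The
simulations there correspond to $\eps\approx0.05$, or $L\approx3$, so they do
not test the limit considered here.

For the upper bound in (i) we build this state explicitly. Fix a small slope
$s>0$. At a height $z>z_j$, let $\phi_j$ be the horizontal polar angle about
the point $(x,y)=(s(z-z_j),0)$, and set
\begin{align}
 \theta=\sum_{j:\,z_j<\min(z,1)}(\phi_j-\phi)\qquad(z\ge0)\,,
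\end{align}
with $\theta$ odd in $z$. Let $\Gamma$ consist of the axis and the rays traced
by these points and their mirror images. Since $\phi_j=\phi$ at $z=z_j$, the
function $\e{\ii\theta}$ is locally Lipschitz away from $\Gamma$. Our trial
state is $w=\e{\ii\theta}\min[1,\text{dist}(\cdot,\Gamma)/\eps]$.

The tubes of radius $\eps$ around $\Gamma$ contribute $O(1)$ to
\eqnref{eqn:Split}, and so does $g$. Outside the tubes, at a height $z>0$
where $\theta$ has $n$ terms, the horizontal velocity is
$(\gamma-n)\nabla\phi+\sum_j\nabla_\perp\phi_j$, while
$|\partial_z\phi_j|\le s|\nabla_\perp\phi_j|$. A product of the gradients of
two different angles integrates over a horizontal plane to at most a logarithm
of the distance between their centers. This is integrable in $z$, so all cross
terms are $O(1)$. Each square, weighted by $f^2$, integrates over the plane to
at most $2\pi L[1-z^2+o(1)]$ for $z<1$. The region $z>1$ contributes $o(L)$,
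because there $f\to0$ and $f\le\e{2-r}$. Therefore
\begin{align*}
 \limsup\frac{E-E_0}{\pi L}\le2\int_0^1(1-z^2)
 \bigl[&\nu^2+(\gamma-n)^2\\&+(1+s^2)n\bigr]\text{d}z\,,
\end{align*}
with $n=\lfloor\gamma\rfloor$ almost everywhere. Letting $s\to0$ gives the
upper bound.

For the lower bound we slice the true ground state into concentric spheres. On
each sphere $f$ is constant and, because the surface is closed, vortices have
no edge through which to escape. Dropping $g$ and the radial derivative from
\eqnref{eqn:Split} gives $E-E_0\ge\int_0^1f^2G\,\text{d}r$, where
\begin{align*}
 G(r)=\oint\Bigl[\frac{|D_\parallel w|^2}{2}+\frac{\nu^2|w|^2}{2\rho^2}
 +\frac{f^2(1-|w|^2)^2}{4\eps^2}\Bigr]\text{d}S
\end{align*}
and $D_\parallel$ is the tangential part of $D$. Fix $0<r<1$ and
$0<\delta<\frac12$, on which the constants may now depend. We may restrict to
values of $\eps$ with $G\le CL$, since otherwise the bound we seek is trivial.

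We first cover the points where $|w|<1-\delta$, as in Ref.~\cite{Bethuel94}.
By the gradient bound, each such point with $\rho\ge4\eps$ is the center of a
disc of radius $\eps/C$ on which $|w|\le1-\delta/2$. This disc contributes at
least $1/C$ to $G$. A maximal $\eps$-separated set of these points thus has at
most $CL$ members, and the geodesic discs of radius $\eps$ about them cover
all such points. Add the two polar caps of radius $\eps L$. Whenever two discs
meet, replace them by one that contains both and has the sum of their radii.
This leaves disjoint discs of total radius $\sigma_0$, with
$2\eps L\le\sigma_0\le C\eps L$, outside which $|w|\ge1-\delta$.

The discs have total area at most $\pi\sigma_0^2$, so removing them changes
the integral of $\rho^{-2}$ over $\rho>\sigma_0$ by at most $\pi$. The second
term in $G$ is hence at least
\begin{align}
 2\pi(1-\delta)^2\nu(r)^2L-O(\ln L)\,,
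 \label{eqn:Wpart}
\end{align}
where $\nu(r)$ is the value at either pole.

To bound the first term we grow the discs, following Sandier~\cite{Sandier98}
and Jerrard~\cite{Jerrard99}. Each radius $\sigma$ increases as
$\text{d}\sigma=\sigma\,\text{d}t$, and discs merge as above on contact. We
stop at the time $T=L-O(\ln L)$ when the total radius $\sigma_0\e{t}$ reaches
$1/L$. The two poles always lie in different discs. If $w$ has winding $n$
around a disc, its gauge-invariant circulation is $2\pi J$, with
$J=n+\oint\gamma\,\text{d}\phi/2\pi$. The circumference is at most
$2\pi\sigma$, so the Cauchy-Schwarz inequality gives
\begin{align}
 \frac12\oint|D_\parallel w|^2\,\text{d}l\ge\pi(1-\delta)^2\frac{J^2}{\sigma}\,.
 \label{eqn:Circle}
\end{align}
The normal component of the magnetic field is uniform on the sphere, because
$|\text{d}z\wedge\text{d}\phi|=\text{d}S/r$. By Stokes' theorem
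$J=n+O(\sigma^2)$ for a disc that contains no pole. For either polar disc
$J=n+\gamma_r+O(\sigma^2)$, where $\gamma_r=Nr/2$.

Call the two polar windings $-n_+$ and $-n_-$. Since $w$ has no zeros outside
the discs, all the windings add to zero, so $\sum'n=n_++n_-$, where the prime
omits the polar discs. The sum of $J^2$ over all discs is then at least
$(1-\delta)Q-o(1)$, uniformly in $t$, with
\begin{align}
 Q&=(\gamma_r-n_+)^2+(\gamma_r-n_-)^2+{\sum}'n^2\nonumber\\
 &=\sum_\pm\bigl[(\gamma_r-n_\pm)^2+n_\pm\bigr]+{\sum}'n(n-1)\,.
 \label{eqn:Q}
\end{align}
The last sum is nonnegative. The square bracket changes by
$2(n_\pm+1-\gamma_r)$ when $n_\pm$ rises by one, so it is least at
$n_\pm=\lfloor\gamma_r\rfloor$. Hence $Q\ge2\tau(\gamma_r)$. If $\gamma_r$ is
not an integer, equality requires $n_\pm=\lfloor\gamma_r\rfloor$ and that
every other winding be $0$ or $1$. Any other configuration raises $Q$ by at
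least $\zeta=2\,\text{dist}(\gamma_r,\mathbb Z)$.

The annuli swept out by the growing discs are disjoint. Integrating
\eqnref{eqn:Circle} over them and adding \eqnref{eqn:Wpart} gives
\begin{align}
 \frac{G}{\pi L}\ge(1-\delta)^3
 \Bigl[2\nu(r)^2+\frac1L\int_0^TQ\,\text{d}t\Bigr]-o(1)\,.
 \label{eqn:Lower}
\end{align}
As $\delta$ is arbitrary, $M_\eps=f^2G/\pi L$ obeys
\begin{align*}
 \liminf M_\eps\ge M=2(1-r^2)\bigl[\nu(r)^2+\tau(\gamma_r)\bigr]
\end{align*}
for each $r$. Fatou's lemma now gives the lower bound, which proves (i).

Statement (ii) follows because the two bounds agree. Dominated convergence
shows that $\int_0^1\max(M-M_\eps,0)\,\text{d}r\to0$, and the upper bound
shows that $\limsup\int_0^1(M_\eps-M)\,\text{d}r\le0$. So $M_\eps\to M$ in
$L^1$, and almost everywhere along a subsequence. Take a radius where it
converges and $\gamma_r$ is not an integer. Dilating two nested discs by the
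same factor keeps them nested, so at time $t$ the polar discs contain the caps
of radius $\eps L\e{t}$. The times at which $\eps L\e{t}\ge\eps^\beta$ and
$\sigma_0\e{t}\le\eps^\alpha$ form an interval of length
$(\beta-\alpha)L-O(1)$. Suppose that, for arbitrarily small $\eps$, $Q$
exceeded its minimum throughout this interval. Then \eqnref{eqn:Lower} would
give
\begin{align*}
 \lim\frac{G}{\pi L}\ge(1-\delta)^3
 \bigl[2\nu^2+2\tau+\zeta(\beta-\alpha)\bigr]\,,
\end{align*}
which contradicts $M_\eps\to M$ if $\delta$ is chosen small enough. Hence $Q$
is minimal at some time in the interval, and the discs at that time are those
required in (ii).

The first transition has a signature in the collective modes. For $N>2$ and
small $\eps$, statement (ii) provides a sphere with a zero of $\psi$ in a
nonpolar disc. If the density were axially symmetric, the whole circle of
latitude through that zero would consist of zeros. Being connected, it would
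lie in the same small disc, which would then contain a pole. The ground state
must therefore break axial symmetry. Its rotations are also ground states, so
$\partial_\phi\psi$ solves the Bogoliubov equations at zero frequency, and it
is independent of the usual phase mode $\ii\psi$. Our analysis does not
resolve structure within $\eps^\alpha$ of the axis, so it does not exclude a
breaking of symmetry at the scale of the core for $N<2$. Nor does it give the
shifts of the thresholds at finite $\eps$.

To summarize, a ring of dark-state links removes the limit on the charge of a
line of monopoles and makes its field exact. In the Thomas-Fermi limit a
spherical BEC responds by shedding one pair of vortices for every two
monopoles. The handover is also useful in a plane. If $a_j$ and $b_j$ are
merged into one level $|j\rangle$, and the two beams of each sheet
counter-propagate with phases $\e{\pm\ii kx}$, the same argument gives the
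dark state $\sum_jc_j\e{2\ii jkx}|j\rangle$. It is gapped everywhere and
carries the exactly uniform field $2\hbar k/d$, with a scalar potential that
depends on $z$ alone. It uses three levels, the fewest possible for a periodic
coupling~\cite{Varjas22}, and could serve as a starting point for quantum Hall
states of dark atoms.

\end{document}
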